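\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\SC}{SC^1_{1^-}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A differentiable Amir--Cambern theorem]{A differentiable Amir--Cambern theorem\\ for Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There is an absolute constant $\e_0>0$ such that two connected Finsler manifolds of dimension at least two are diffeomorphic whenever their Banach spaces of $C^1$-smooth Lipschitz functions, modulo constants, are at Banach--Mazur distance less than $1+\e_0$. The constant depends neither on the dimension nor on the Finsler structures, which need not be smooth, reversible or complete. As a consequence, the convex set of smooth semi-Lipschitz functions of constant less than $1$ determines the manifold without any reference to its order, and even an approximate knowledge of this set determines the differentiable structure.
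\end{abstract}
\maketitle

\section{Introduction}

The Banach--Stone theorem recovers a compact space $K$ from the norm of $C(K)$. Amir \cite{A} and Cambern \cite{Ca} discovered that an approximate knowledge of the norm is enough: if there is a linear isomorphism $T:C(L)\to C(K)$ with $\|T\|\|T^{-1}\|<2$, then $K$ and $L$ are homeomorphic. Thus the topology is an invariant of the Banach space geometry of $C(K)$, and it is stable with a universal margin.

\smallskip
In the differentiable category, the known results require an exact isomorphism, usually of a richer structure. Myers \cite{M} and Nakai \cite{N} recover a Riemannian manifold from its normed \emph{algebra} of bounded $C^1$ functions with bounded derivative; see \cite{GJR} for Finsler manifolds. For non-reversible Finsler manifolds, Daniilidis, Jaramillo and Venegas \cite{DJV}, building on \cite{CJ}, use the set $\SC(\X)$ of $C^1$ functions of semi-Lipschitz constant less than $1$. They prove that a bijection between two such sets which preserves \emph{convex combinations and order} comes from a strict almost isometry, up to a scale factor, provided that the manifolds are bicomplete. Linear \emph{isometries} of $C^1$ spaces were studied by Jarosz and Pathak \cite{JP} and, on compact Riemannian manifolds and under a regularity assumption on the isometry, by Kawamura \cite{Ka}; see \cite{MWo,W} for Lipschitz spaces. The question of an Amir--Cambern theorem for $C^1$ spaces goes back to Jarosz \cite{J}. The answers that we know of concern a single derivation (see \cite{MW}), and their conclusion is topological.

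\smallskip
We prove that the differentiable structure is stable, again with a universal margin. For a connected Finsler manifold $\X$, let $E(\X)$ be the space of $C^1$ functions with bounded derivative, modulo constants, with the norm $\sup|df|$.

\begin{theorem*}
There is an absolute constant $\e_0>0$ with the following property. If $\X$ and $\Y$ are connected Finsler manifolds of dimension at least two, and $T:E(\Y)\to E(\X)$ is a linear isomorphism with $\|T\|\|T^{-1}\|\le 1+\e_0$, then $\X$ and $\Y$ are diffeomorphic.
\end{theorem*}

For compact manifolds the same holds for $C^1(\X)$ with the Myers--Nakai norm $\max\{\sup|f|,\sup|df|\}$. Some bound on the distortion is needed, since the $C^1$ spaces of all compact manifolds of a given dimension are isomorphic \cite{Mi}. For instance, the $C^1$ spaces of an exotic sphere and of the standard one are isomorphic, but no choice of metrics brings them within Banach--Mazur distance less than $1+\e_0$. Our constant is effective but small, and we do not determine its best value.

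\smallskip
The theorem has two consequences for the convex sets of \cite{DJV}. If $\SC(\Y)$ is affinely isomorphic to a subset of $\SC(\X)$ that contains a slightly shrunken copy of $\SC(\X)$, then the manifolds are diffeomorphic (Corollary~\ref{cor-affine}). If the two sets are affinely isomorphic, then the manifolds are strictly almost isometric, up to scaling and reversal (Corollary~\ref{cor-exact}). In dimension at least two, neither the order nor completeness is therefore needed.

\smallskip
There are three steps in the proof.
\begin{itemize}
\item We show that $d(Tg)(x)$ is close to $dg(\tau(x))\circ A_x$ for a homeomorphism $\tau$ and linear maps $A_x$. Peak functions are used as in \cite{Ca}. Vector-valued Amir--Cambern theorems such as \cite{BC} need a geometric assumption on the fibres, since $C(K,\ell_\infty^2)=C(K\sqcup K)$. Here the fibres are arbitrary, and that assumption is replaced by the fact that an exact form has zero integral over every loop.\smallskip
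\item The map $\tau$ need not be Lipschitz (Example~\ref{ex}). So the theorem of Shikata \cite{S} and Karcher \cite{K} on smoothing almost isometric maps, whose constant also depends on the dimension, does not apply. We prove instead that short secants of $\tau$ are almost parallel to the directions prescribed by $A_x$ (Theorem~\ref{thm-loop}). This is the heart of the paper. To obtain any regularity at all, we construct a rectifiable Jordan curve that lies mostly on the image of a given loop. The construction uses the duality between closed curves and subsolutions, familiar from \cite{Su,FS}.\smallskip
\item A homeomorphism with this property becomes a diffeomorphism after mollification.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{prelim} fixes the notation and collects three elementary lemmas. Section~\ref{main} contains the three steps above, the proof of the main theorem, and its consequences.

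\section{Preliminaries}\label{prelim}

Scalars are real. The letter $C$ denotes \emph{absolute} constants, and $O(t)$ denotes a quantity of norm at most $Ct$. Manifolds are $C^\infty$, connected, second countable and without boundary.

\subsection{Finsler manifolds and their function spaces}

\begin{definition}[Finsler manifold]
A \emph{Finsler structure} on a manifold $\X$ is a continuous function $F:T\X\to[0,\infty)$ that is positively homogeneous and subadditive on each tangent space and vanishes only on the zero section. For a covector $\alpha$ at $x$ we put
\[
F^*(\alpha)=\sup\{\alpha(v):F(x,v)\le1\},\qquad |\alpha|=\max\{F^*(\alpha),F^*(-\alpha)\}.
\]
We write $|v|$ for the norm on $T_x\X$ dual to $|\alpha|$, and $S\X=\{v:|v|=1\}$.
\end{definition}

This includes the smooth, strongly convex structures of \cite{DJV}. In the reversible case $|v|=F(x,v)$.

\begin{definition}[Function spaces]
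For $f\in C^1(\X)$ let $\|f|_S=\sup_xF^*(df(x))$, and let $\SC(\X)=\{f\in C^1(\X):\|f|_S<1\}$. We denote by $E(\X)$ the space of $C^1$ functions with $\|f\|=\sup_x|df(x)|<\infty$, modulo constants. For compact $\X$, we denote by $C^1_b(\X)$ the space $C^1(\X)$ with $\|f\|=\max\{\sup|f|,\sup|df|\}$.
\end{definition}

The Finsler distance $d_F(x,x')$ is the infimum of the $F$-lengths of paths from $x$ to $x'$. A bijection $\tau:(\X,F)\to(\Y,G)$ is an \emph{almost isometry} \cite{JLP} if
\[
d_G(\tau(x),\tau(x'))=d_F(x,x')+\phi(x)-\phi(x')
\]
for some function $\phi$. It is \emph{strict} \cite{DJV} if it is also bi-Lipschitz.

\subsection{Peak sequences and atoms}
In this subsection $E$ stands for either $E(\X)$ or $C^1_b(\X)$.

\begin{definition}[Peak sequence]
A \emph{peak sequence} at $(x,\alpha)$, where $\alpha\in T_x^*\X$, is a bounded sequence $(b_k)$ in $E$ of functions whose compact supports shrink to $x$, with $db_k(x)=\alpha$.
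\end{definition}

\begin{lemma}[Changing the derivative at a point]\label{surgery}
Given $f\in E$ and $\alpha\in T_x^*\X$, there is a peak sequence $(b_k)$ at $(x,\alpha-df(x))$ with
\[
\limsup_k\|f+b_k\|\le\max\{\|f\|,|\alpha|\}.
\]
Likewise, for $f\in C^1(\X)$, one can achieve $\limsup_k\|f+b_k|_S\le\max\{\|f|_S,F^*(\alpha)\}$.
\end{lemma}

\begin{proof}
Work in a chart centred at $x$. Take smooth cutoffs $0\le\chi_k\le1$, equal to $1$ near $0$, with shrinking supports and $\sup_z|z||d\chi_k(z)|\to0$; slowly varying functions of the logarithm of a Euclidean norm will do. Put $b_k(z)=\chi_k(z)(\alpha-df(x))(z)$. Then $b_k\to0$ and $d(f+b_k)-[(1-\chi_k)df+\chi_k\alpha]\to0$, both uniformly.
\end{proof}

Taking $f=0$ and adding functions with disjoint supports, we can prescribe derivatives on a finite set by a function that is supported in any given neighbourhood of the set and has almost the least possible norm.

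For $v\in T_x\X$ let $\partial_{x,v}\in E^*$ be the functional $f\mapsto df(x)v$, which has norm $|v|$. The space $E$ embeds isometrically in $C(K_\X)$. Here $K_\X$ is the Stone--\v Cech compactification of $S\X$ when $E=E(\X)$, and $K_\X=S\X\sqcup\X$ when $E=C^1_b(\X)$. We call $K_\X\setminus S\X$ the \emph{remainder}. Every $\xi\in E^*$ is represented by a signed measure on $K_\X$ of total variation $\|\xi\|$.

\begin{lemma}[Atoms of a functional]\label{atoms}
For each $x\in\X$ there is a linear map $\pi_x:E^*\to T_x\X$ such that $\xi(b_k)\to\alpha(\pi_x\xi)$ for every peak sequence at $(x,\alpha)$. For any measure $\mu$ representing $\xi$ we have $\pi_x\xi=\int_{S_x\X}v\,d\mu(v)$. Moreover, for every $Z\subset\X$,
\begin{equation}\label{Ldec}
\Big\|\xi-\sum_{x\in Z}\partial_{x,\pi_x\xi}\Big\|+\sum_{x\in Z}|\pi_x\xi|\le\|\xi\|.
\end{equation}
\end{lemma}

\begin{proof}
On $K_\X$, a peak sequence converges boundedly to $\alpha$ on the fibre $S_x\X$ and to $0$ elsewhere. The first two assertions follow by dominated convergence. For \eqref{Ldec}, take $\mu$ of total variation $\|\xi\|$ and remove from it the fibres over $Z$, of which only countably many carry mass.
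\end{proof}

In particular, a peak sequence at $(x,0)$ is weakly null. Note also that $\pi_x\partial_{x,v}=v$, and that $\pi_{x'}\partial_{x,v}=0$ for $x'\ne x$.

\subsection{Normed spaces}
Let $V$ be a normed space with $2\le\dim V<\infty$, and let $u$ be a unit vector. Choose a unit functional $\alpha$ with $\alpha(u)=1$ and a unit vector $v\in\ker\alpha$. Since $|v-su|\ge\max\{|s|,1-|s|\}\ge1/2$ for all $s$, there is a functional $\beta$ such that
\begin{equation}\label{frame}
\alpha(u)=\beta(v)=1,\qquad\alpha(v)=\beta(u)=0,\qquad|\alpha|=1,\qquad|\beta|\le2.
\end{equation}

\begin{lemma}[Almost parallel secants]\label{secants}
Let $h:\overline B(p,r)\to V$ and $e\ge0$. Suppose that $\dist\big(h(q')-h(q),\R(q'-q)\big)\le e$ for all $q\ne q'$. Then there is $\mu\in\R$ with $|h(q)-h(p)-\mu(q-p)|\le Ce$ for all $q$.
\end{lemma}

\begin{proof}
Assume $p=0$, $r=1$ and $h(0)=0$, and take $u,v$ as in \eqref{frame}. After subtracting a multiple of the identity we have $|h(u)|\le e$, and we must show that $h=O(e)$.

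Let $q\ne0$ and $w$ be points of the ball with $\dist(w,\R q)\ge1/4$. Write $h(q)=aq+O(e)$ and $h(q)-h(w)=b(q-w)+O(e)$. Then $(a-b)q+bw=h(w)+O(e)$. Hence $|b|$, and with it $|h(q)|$, is at most $C(e+|h(w)|)$. Taking $(q,w)=(v,u)$ gives $h(v)=O(e)$.

It remains to see that one of $u,v$ is at distance at least $1/4$ from any given line $\R q$. If $|u-aq|<1/4$ and $|v-bq|<1/4$, applying $\alpha$ gives $|b|<|a|/3$. This contradicts $|bq|>3/4$ and $|aq|<5/4$.
\end{proof}

\section{Main result}\label{main}

\begin{theorem}[Main result]\label{teo}
There are absolute constants $\e_0>0$ and $C$ with the following property. Let $\X,\Y$ be Finsler manifolds of dimension at least two, let $0<\e\le\e_0$, and let $T:E(\Y)\to E(\X)$ be a linear isomorphism with $\|T\|,\|T^{-1}\|\le1+\e$. Then:
\begin{enumerate}
\item[(i)] There are a homeomorphism $\tau:\X\to\Y$ and linear isomorphisms $A_x:T_x\X\to T_{\tau(x)}\Y$ such that $\big||A_xv|-|v|\big|\le C\e|v|$ and
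\begin{equation}\label{rep}
|d(Tg)(x)-dg(\tau(x))\circ A_x|\le C\e\|g\|\qquad(g\in E(\Y),\ x\in\X).
\end{equation}
\item[(ii)] The map $\tau$ is a limit of $C^\infty$ diffeomorphisms in the fine $C^0$ topology. In particular, $\X$ and $\Y$ are diffeomorphic.
\end{enumerate}
If $\X$ and $\Y$ are compact, the same holds with $C^1_b$ in place of $E$.
\end{theorem}

Any isomorphism with $\|T\|\|T^{-1}\|\le1+\e$ satisfies the hypothesis after multiplication by a scalar, so this contains the theorem of the introduction. The proof is completed in Subsection~\ref{ss-proof}. We write $U=T^{-1}$ and always take $\e$ smaller than a suitable absolute constant. The two kinds of function spaces are treated together; they differ only in Lemma~\ref{remainder}.

\subsection{Action of the isomorphism on derivatives}\label{ss-point}
For $x\in\X$ and $y\in\Y$ define linear maps $A_{yx}:T_x\X\to T_y\Y$ and $B_{xy}:T_y\Y\to T_x\X$ by
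\[
A_{yx}v=\pi_y(\partial_{x,v}\circ T),\qquad B_{xy}w=\pi_x(\partial_{y,w}\circ U).
\]
By Lemma~\ref{atoms}, $\sum_y|A_{yx}v|\le(1+\e)|v|$. If $(g_j)$ is a peak sequence at $(y,\beta)$ and $(b_k)$ is one at $(x,\alpha)$, then
\begin{equation}\label{peaks}
d(Tg_j)(x)\to\beta\circ A_{yx},\qquad d(Ub_k)(y)\to\alpha\circ B_{xy}.
\end{equation}

\begin{lemma}[The remainder is negligible]\label{remainder}
For $v\in S_x\X$, the functional $\partial_{x,v}\circ T$ has a representing measure $\mu$ of total variation at most $1+\e$ such that
\[
\Big|\int_{K_\Y\setminus S\Y}Ub\,d\mu\Big|\le C\e\|b\|
\]
for every compactly supported $C^1$ function $b$ on $\X$.
\end{lemma}

\begin{proof}
\emph{The spaces $E$.} If $\Y$ is compact, the remainder is empty. Otherwise it suffices to prove that $\limsup_{y\to\infty}|d(Ub)(y)|\le3\e$ when $\|b\|=1$. Let $y_j\to\infty$ be distinct points. Choose functions $g_j$ with disjoint, locally finite supports, $\|g_j\|\to1$ and
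\[
|d(Ub)(y_j)+dg_j(y_j)|=|d(Ub)(y_j)|+1.
\]
Let $Q$ be the support of $b$. The map $(c_j)\mapsto dT(\sum c_jg_j)|_Q$ is a bounded operator from $\ell_\infty$ to a separable space. By a theorem of Rosenthal \cite{R}, an operator on $\ell_\infty$ that does not send the unit vectors to a norm null sequence is an isomorphism on a copy of $\ell_\infty$. Hence $d(Tg_j)\to0$ uniformly on $Q$, and so $\limsup\|b+Tg_j\|\le1+\e$. Applying $U$ gives $\limsup|d(Ub)(y_j)|+1\le(1+\e)^2$.

\emph{The spaces $C^1_b$.} Let $\delta_y$ denote evaluation at $y$. For all but countably many $x'$, we have $\pi_{x'}(\delta_y\circ U)=0$ for every $y$ in a fixed countable dense set. For such $x'$, equicontinuity shows that $Ub_k\to0$ uniformly for each peak sequence $(b_k)$ at $x'$. Given $v'\in S_{x'}\X$, choose such a sequence with $\|b_k\|\to1$ and $db_k(x')v'=1$. Let $\mu'$ represent $\partial_{x',v'}\circ T$ with total variation at most $1+\e$. From $\int Ub_k\,d\mu'=1$ we get $|\mu'|(S\Y)\ge(1+\e)^{-1}$, and hence $|\mu'|(\Y)\le2\e$. Now take a weak$^*$ cluster point of $\mu'$ as $(x',v')\to(x,v)$.
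\end{proof}

\begin{proposition}[Atoms go to atoms]\label{atomic}
For all $v\in T_x\X$ we have $\sum_y|A_{yx}v|\ge(1-C\e)|v|$, and for all $g$,
\begin{equation}\label{star}
\Big|d(Tg)(x)v-\sum_ydg(y)A_{yx}v\Big|\le C\e\|g\||v|.
\end{equation}
\end{proposition}

\begin{proof}
Let $|v|=1$, and take a unit covector $\alpha$ with $\alpha(v)=1$. Put $\Theta(y)=\alpha\circ B_{xy}$, so that $|\Theta|\le1+\e$. The set $Z=\{y:A_{yx}\ne0\}$ is countable. We claim that $|\Theta(y)|\le3\e$ for $y\notin Z$.

Choose a unit covector $\beta$ at $y$ with $|\beta+\Theta(y)|=1+|\Theta(y)|$, and a peak sequence $(g_j)$ at $(y,\beta)$ with $\|g_j\|\to1$. By \eqref{peaks}, $\alpha_j:=d(Tg_j)(x)\to0$. For fixed $j$, Lemma~\ref{surgery} gives a peak sequence $(c_k)$ at $(x,\alpha-\alpha_j)$ with $\limsup_k\|Tg_j+c_k\|\le\max\{\|Tg_j\|,1\}$. Apply $U$, take the derivative at $y$, and let $k\to\infty$:
\[
|\beta+(\alpha-\alpha_j)\circ B_{xy}|\le(1+\e)\max\{\|Tg_j\|,1\}.
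\]
Letting $j\to\infty$ proves the claim.

Now take a peak sequence $(b_k)$ at $(x,\alpha)$ with $\|b_k\|\to1$, and the measure $\mu$ of Lemma~\ref{remainder}. We have $\int Ub_k\,d\mu=1$. By dominated convergence and the claim,
\[
1=\int_{S\Y}\Theta\,d\mu+O(\e)=\sum_{y\in Z}\Theta(y)A_{yx}v+O(\e).
\]
This gives the lower bound, and then \eqref{star} follows from \eqref{Ldec}.
\end{proof}

We must now show that a single $y$ carries almost all of the sum. In the next two lemmas, fix $x$ and $v\in S_x\X$, and put $a_y=|A_{yx}v|$. Use a chart centred at $x$ with values in $T_x\X$, whose derivative at $x$ is the identity, and regard $v$ as a constant vector field.

\begin{lemma}[Approximate continuity]\label{apcont}
For a continuous $1$-form $\omega$ on $\Y$ with $|\omega|\le1$, let $S_\omega(x')=\sum_y\omega(y)A_{yx'}v$. Then
\[
\limsup_{x'\to x}|S_\omega(x')-S_\omega(x)|\le C\e.
\]
\end{lemma}

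\begin{proof}
Choose a finite set $Z$ with $\sum_{y\notin Z}a_y\le\e$, and a function $g$ with $\|g\|\le2$ and $dg=\omega$ on $Z$. Let $O_Z$ be a neighbourhood of $Z$ on which $|dg-\omega|\le\e$. Choose $g_0$ supported in $O_Z$, with $\|g_0\|\le1+\e$ and $dg_0(y)A_{yx}v=a_y$ for $y\in Z$.

We have $S_{dg_0}(x)\ge1-C\e$. By \eqref{star} and the continuity of $d(Tg_0)$, also $S_{dg_0}(x')\ge1-C\e$ for $x'$ near $x$. Hence $\sum_{y\notin O_Z}|A_{yx'}v|\le C\e$ for these $x'$. Therefore $S_\omega(x')=d(Tg)(x')v+O(\e)$ near $x$, and $d(Tg)$ is continuous.
\end{proof}

\begin{lemma}[One atom dominates]\label{single}
There is $y\in\Y$ with $a_y\ge1-C\e$.
\end{lemma}

\begin{proof}
Let $\chi:\Y\to[0,1]$ be smooth with compact support. For $x'$ near $x$ define a functional and a vector by
\[
\zeta^\chi_{x'}(f)=\sum_y\chi(y)\,d(Uf)(y)A_{yx'}v,\qquad w(x')=\pi_{x'}\zeta^\chi_{x'}.
\]
Define $\zeta_{x'}^{1-\chi}$ in the same way. The norms of these two functionals add up to at most $1+C\e$. By \eqref{star} their sum is $\partial_{x',v}+O(\e)$, so the norms of their atoms at $x'$ add up to at least $1-C\e$. Thus \eqref{Ldec} gives
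\begin{equation}\label{zeta}
\|\zeta^\chi_{x'}-\partial_{x',w(x')}\|\le C\e.
\end{equation}

Let $\alpha$ be a unit covector at $x$ with $\alpha(v)=0$. We show that $\alpha(w(x))=O(\e)$. Take $f$ with $df(x)=\alpha$ and $\|f\|\le2$. By \eqref{zeta} and Lemma~\ref{apcont}, applied to a multiple of $\chi\,d(Uf)$,
\begin{equation}\label{wcont}
\alpha(w(x'))=\alpha(w(x))+O(\e)\qquad\text{for $x'$ near $x$}.
\end{equation}
Choose a unit vector $u$ with $\alpha(u)=1$, and consider the segments $J_r=[ru,ru+rv]$ and $J_r'=J_r+\e ru$. Let $\eta_r$ be a cutoff equal to $1$ near $J_r$, supported in the $\e r/2$-neighbourhood of $J_r$, with $|d\eta_r|\le C/(\e r)$. Put $\varphi_r(z)=\eta_r(z)(\alpha(z)-r)$. Then $\|\varphi_r\|\le C$, $d\varphi_r=\alpha$ on $J_r$, and $\varphi_r$ vanishes near $J'_r$ and near $x$.

By Lemma~\ref{atoms}, $\varphi_r\to0$ weakly as $r\to0$, and so $U\varphi_r\to0$ weakly. In the case of $E$, normalize these functions to vanish at a base point. Being equi-Lipschitz, they then tend to $0$ uniformly on compact sets. Consequently $d(\chi U\varphi_r)-\chi\,d(U\varphi_r)\to0$ uniformly. For small $r$, the function $f_r=T(\chi U\varphi_r)$ therefore has norm at most $C$, and by \eqref{star} and \eqref{zeta} it satisfies
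\[
df_r(x')v=d\varphi_r(x')w(x')+O(\e)\qquad(x'\in J_r\cup J_r').
\]
Integrate $df_r$ around the parallelogram with long sides $J_r$ and $J'_r$. By \eqref{wcont}, the side $J_r$ contributes $r\alpha(w(x))+O(\e r)$. Each of the other sides contributes $O(\e r)$. The total is zero, so $\alpha(w(x))=O(\e)$.

By duality, $w(x)=\lambda v+O(\e)$ for some $\lambda\in\R$. Compose \eqref{zeta} at $x'=x$ with $T$ and take atoms. This gives $\sum_y|\chi(y)-\lambda|a_y\le C\e$, and hence
\[
\sum_{y,y'}|\chi(y)-\chi(y')|\,a_ya_{y'}\le C\e.
\]
Let $\chi$ tend pointwise to the indicator of a finite set $Z$. We obtain
\[
\Big(\sum_{y\in Z}a_y\Big)\Big(\sum_{y\notin Z}a_y\Big)\le C\e.
\]
If all $a_y$ were at most $1/4$, we could choose $Z$ with $\sum_Za_y\in[1/4,1/2]$, which is impossible for small $\e$. So $a_y>1/4$ for some $y$, and we conclude by taking $Z=\{y\}$.
\end{proof}

\begin{proposition}[Representation of $T$]\label{prop-rep}
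Part {\rm(i)} of Theorem~\ref{teo} holds. Moreover, in any charts at $x_0$ and $\tau(x_0)$,
\begin{equation}\label{Acont}
\limsup_{x\to x_0}\|A_x-A_{x_0}\|\le C\e,
\end{equation}
where the operator norm refers to the norms at $x_0$ and $\tau(x_0)$.
\end{proposition}

\begin{proof}
The open sets $\{v\in S_x\X:|A_{yx}v|>2/3\}$, $y\in\Y$, are disjoint, and by Lemma~\ref{single} they cover the connected sphere $S_x\X$. So one of them is the whole sphere. Call the corresponding point $\tau(x)$ and put $A_x=A_{\tau(x)x}$. Then $|A_xv|\ge(1-C\e)|v|$, and \eqref{rep} follows from \eqref{star}.

Let $g$ be supported in a given neighbourhood of $\tau(x_0)$, with $\|g\|\le2$ and $|dg(\tau(x_0))\circ A_{x_0}|\ge1/2$. By \eqref{rep} and the continuity of $d(Tg)$, we have $dg(\tau(x))\ne0$ for $x$ near $x_0$. Hence $\tau$ is continuous.

In the same way $U$ gives a continuous map $\tau':\Y\to\X$ and injective maps between tangent spaces. So the dimensions agree and each $A_x$ is invertible. Combining the two versions of \eqref{rep} yields
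\[
|df(x)|\le C|df(\tau'(\tau(x)))|+C\e\|f\|.
\]
Testing with a peak sequence at $x$ shows that $\tau'(\tau(x))=x$. By symmetry, $\tau'=\tau^{-1}$.

Finally, given a unit covector $\beta$ at $\tau(x_0)$, apply \eqref{rep} to a function $g$ with $\|g\|\le2$ and $dg(\tau(x_0))=\beta$. We get $\limsup_{x\to x_0}|\beta\circ(A_x-A_{x_0})|\le C\e$. Letting $\beta$ run over a finite $\e$-net gives \eqref{Acont}.
\end{proof}

\subsection{Homeomorphisms that almost preserve exact forms}\label{ss-loop}
In charts where $A_x$ is close to the identity, \eqref{rep} says that $dg\circ\tau$ is close to an exact form for every $g$. No derivative of $\tau$ appears in this statement. We now study it on its own, in a normed space $V$ with $2\le\dim V<\infty$.

\begin{definition}[Loop condition]
A continuous map $\tau$ from an open set $\Omega\subset V$ to $V$ satisfies the \emph{$\delta$-loop condition} if
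\[
\Big|\oint dg\big(\tau(\gamma(t))\big)\dot\gamma(t)\,dt\Big|\le\delta\,\mathrm{length}(\gamma)\,\sup|dg|
\]
for every $g\in C^1(V)$ and every closed Lipschitz curve $\gamma$ in $\Omega$.
\end{definition}

\begin{theorem}[Rigidity of the loop condition]\label{thm-loop}
There are absolute constants $\delta_0>0$ and $C$ with the following property. Let $\tau:\Omega\to\Omega'$ be a homeomorphism between open subsets of $V$, and suppose that $\tau$ and $\tau^{-1}$ satisfy the $\delta$-loop condition, where $0<\delta\le\delta_0$. Then each point of $\Omega$ has a neighbourhood $O$ and a sign $\varsigma=\pm1$ such that, for all distinct $p,q\in O$, there is $\mu>0$ with
\[
|\tau(q)-\tau(p)-\varsigma\mu(q-p)|\le C\sqrt\delta\,\mu\,|q-p|.
\]
\end{theorem}

All segments and balls below lie in a sufficiently small neighbourhood of the given point. We write $|Z|$ for the one-dimensional Hausdorff measure of a set $Z$.

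Fix once and for all a smooth embedded curve $\gamma_0:\R/P\mathbb Z\to\R^2$, of unit Euclidean speed, with $\gamma_0(s)=(s,0)$ for $0\le s\le1$. Let $I=[p,p+ru]$ be a segment, where $|u|=1$. Choose $v,\alpha,\beta$ as in \eqref{frame}, put $\iota(s,t)=su+tv$, and define the loop
\[
\gamma_I(s)=p+r\,\iota(\gamma_0(s/r)),\qquad s\in\mathbb T:=\R/rP\mathbb Z.
\]
It runs along $I$ with velocity $u$ for $0\le s\le r$, and $1/3\le|\dot\gamma_I|\le3/2$ everywhere. It lies in $\overline B(p,Kr)$, where $K=3P/2$.

\begin{lemma}[Stretch factor of a segment]\label{stretch}
To each segment $I$ one can assign a number $\lambda(I)>0$ and a Borel set $G_I\subset I$ with $|I\setminus G_I|\le|I|/10$, such that:
\begin{enumerate}
\item[(a)] $\lambda(I)|I|\le C\diam\tau(\gamma_I)$;
\item[(b)] $\diam\tau(G_I)\le C\lambda(I)|I|$;
\item[(c)] $\frac9{10}\lambda(I)|Z|\le|\tau(Z)|\le\frac{11}{10}\lambda(I)|Z|$ for every Borel set $Z\subset G_I$.
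\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_I$, $\Gamma=\tau(\gamma(\mathbb T))$ and $D=\diam\Gamma$. Define a continuous vector field on $\Gamma$ by $W(\tau(\gamma(s)))=\dot\gamma(s)$, and extend it continuously to $V$ with $|W|\le3/2$. For $|w|\le2$ put
\[
\kappa_k(y,w)=|w-W(y)|+\min\{1,k\dist(y,\Gamma)\}.
\]
These functions increase with $k$ to $\kappa(y,w)=|w-W(y)|+1_{V\setminus\Gamma}(y)\le5$.

By a \emph{path} we mean a $2$-Lipschitz map $\sigma$ of a compact interval into $V$. Its \emph{cost} is $\int\kappa(\sigma,\dot\sigma)\,dt$. Each $\int\kappa_k(\sigma,\dot\sigma)\,dt$ is lower semicontinuous under uniform convergence of paths, by convexity in $w$. By monotone convergence, so is the cost.

Let $0<\theta\le1/5$ be an absolute constant, to be fixed in Step~3, and assume $\delta\le\theta/200$. Call a closed path of period $L>0$ \emph{good} if its cost is at most $\theta L$. A good path meets $\Gamma$ and has diameter at most $L$.

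\smallskip
\emph{Step 1. There is a good path of period at most $10D/\theta$.}
We first claim that, for each $k$, the mean of $\kappa_k$ along some closed path is less than $8\delta$. Suppose not. Fix a point $o$, and let $g_0(y)$ be the infimum of $\int(\kappa_k-8\delta)\,dt$ over all paths from $o$ to $y$. Closing such a path by a segment shows that $g_0(y)>-\infty$. Appending segments shows that $g_0$ is $5/2$-Lipschitz, and that
\[
g_0(y+tw)-g_0(y)\le\int_0^t\big(\kappa_k(y+t'w,w)-8\delta\big)\,dt'\qquad(t\ge0,\ |w|\le2).
\]
The function $\kappa_k$ is continuous and vanishes at $(y,W(y))$ for $y\in\Gamma$. So a fine enough mollification $g$ of $g_0$ satisfies $|dg|\le5/2$ everywhere and $dg(y)W(y)\le-4\delta$ on $\Gamma$. The loop condition for $\tau$ along $\gamma$ then gives $4\delta rP\le\delta\cdot\frac32rP\cdot\frac52$, which is false. This proves the claim.

Put $L_0=5D/\theta$. Extend the closed path of the claim periodically and average over the starting time. We find a path on $[0,L_0]$ with $\int\kappa_k\le8\delta L_0$; it comes within $1/k$ of $\Gamma$. As $k\to\infty$, a subsequence of these paths converges uniformly to a path of cost at most $8\delta L_0$. This path spends time at most $8\delta L_0$ outside $\Gamma$, so its endpoints are at distance at most $D+32\delta L_0$. Close it by a segment run at speed $2$. The result has period in $[L_0,2L_0]$ and cost at most $88\delta L_0+\frac52D\le\theta L_0$.

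\smallskip
\emph{Step 2. There is an injective good path of period $L\le10D/\theta$.}
Since $\oint\dot\sigma\,dt=0$, the mean of $W$ along a good path has norm at most $\theta\le1/5$. But $W$ is continuous and $|W|\ge1/3$ on $\Gamma$. Hence the periods of good paths are bounded away from $0$. By compactness and lower semicontinuity there is a good path $\sigma$ of least period $L$. If $\sigma$ were not injective on $\R/L\mathbb Z$, it would split into two closed paths of smaller periods, and one of them would be good.

Note that $\sigma$ lies within $10D/\theta$ of $\Gamma$. It therefore lies in $\Omega'$, once the neighbourhood in which we work is small enough.

\smallskip
\emph{Step 3. The path $\sigma$ covers $\Gamma$ almost uniformly.}
For a Borel set $Z\subset\mathbb T$ let $m(Z)$ be the time that $\sigma$ spends in $\tau(\gamma(Z))$. Then $(1-\theta)L\le m(\mathbb T)\le L$.

Let $\phi$ be a continuous function on $\mathbb T$ with $|\phi|\le1$ and mean $\bar\phi$. There is $f\in C^1(V)$ with
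\[
df(\gamma(s))\dot\gamma(s)=\phi(s)-\bar\phi,\qquad|df|\le C.
\]
Indeed, by scaling we may take $r=1$ and $p=0$. Extend a primitive of $\phi-\bar\phi$ from the model curve $\gamma_0$ to $\R^2$, using a fixed tubular neighbourhood and a fixed cutoff. Then compose with $(\alpha,\beta):V\to\R^2$, which is a left inverse of $\iota$ of norm at most $C$.

Apply the loop condition for $\tau^{-1}$ to $f$ and $\sigma$. Discarding the times when $\sigma\notin\Gamma$, and replacing $\dot\sigma$ by $W(\sigma)$ at the other times, changes the integral by at most $C$ times the cost. We obtain
\[
\Big|\int(\phi-\bar\phi)\,dm\Big|\le C\theta L,
\]
with $C$ independent of $\theta$. Put $\lambda=\lambda(I)=L/(rP)$. Since $\phi$ is arbitrary, $m-\lambda\,ds$ has total variation at most $C\theta L$.

For a Borel set $Z\subset I$ put $n(Z)=|\tau(Z)\cap\operatorname{im}\sigma|$. Because $\sigma$ is injective,
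\[
n(Z)=\int_{\sigma^{-1}(\tau(Z))}|\dot\sigma|\,dt.
\]
Identify $I$ with $[0,r]\subset\mathbb T$. Since $|W|=1$ on $\tau(I)$, the measures $n$ and $m|_I$ differ by at most $\theta L$ in total variation. So $n-\lambda\,ds$ has total variation at most $C\theta\lambda r$ on $I$.

Let $G_I$ consist of the points of $I\cap\tau^{-1}(\operatorname{im}\sigma)$ at which the density of $n$ lies in $[\frac9{10}\lambda,\frac{11}{10}\lambda]$, with a null set carrying the singular part of $n$ removed. Then $|I\setminus G_I|\le C\theta r$, and we fix $\theta$ so that $C\theta\le1/10$. Now (c) holds by construction, (b) follows from $\diam\operatorname{im}\sigma\le L$, and (a) follows from $L\le10D/\theta$.
\end{proof}

\begin{lemma}[Decay of oscillation]\label{decay}
Let $D(p,r)=\diam\tau(\overline B(p,r))$. For $q\in\overline B(p,r)$, $|v|=1$ and $0<t\le1$,
\[
\diam\tau([q,q+trv])\le C\sqrt t\,D(p,r).
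\]
\end{lemma}

\begin{proof}
If $I'\subset I$ and $|I'|\ge|I|/2$, then $G_I\cap G_{I'}$ has positive measure. Lemma~\ref{stretch}(c) gives $9/11\le\lambda(I')/\lambda(I)\le11/9$. Since $11/9<\sqrt2$, iteration yields
\begin{equation}\label{harnack}
C^{-1}t^{1/2}\le\lambda(I')/\lambda(I)\le Ct^{-1/2}\qquad(I'\subset I,\ |I'|=t|I|).
\end{equation}
Given $x\in I$, take successive halves $I=I_0\supset I_1\supset\cdots$ containing $x$. Consecutive sets $\tau(G_{I_j})$ intersect. By Lemma~\ref{stretch}(b) and \eqref{harnack}, their diameters are at most $C2^{-j/2}\lambda(I)|I|$. By continuity they converge to $\tau(x)$. Summing the diameters, we get
\begin{equation}\label{diam}
\diam\tau(I)\le C\lambda(I)|I|.
\end{equation}
Now \eqref{diam}, \eqref{harnack} and Lemma~\ref{stretch}(a) give
\[
\diam\tau([q,q+trv])\le C\sqrt t\,\lambda([q,q+rv])\,r\le C\sqrt t\,D(p,2Kr).
\]
For each unit vector $u$, the same three facts give
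\[
\diam\tau([p,p+2Kru])\le C\lambda([p,p+ru/K])\,r\le CD(p,r).
\]
Hence $D(p,2Kr)\le CD(p,r)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-loop}]
Let $q\ne q'$ lie in $\overline B(p,r)$, and let $\beta$ be a unit functional with $\beta(q'-q)=0$. Choose a unit vector $v$ with $\beta(v)=1$, and put $J=[q,q+4\delta rv]$ and $J'=[q',q'+4\delta rv]$.

The compact intervals $\beta(\tau(J))$ and $\beta(\tau(J'))$ intersect. Otherwise, take $\psi\in C^1(\R)$ with $|\psi'|\le1$, with $\psi'=-1$ on the first interval and $\psi'=1$ on the second. Apply the loop condition to $g=\psi\circ\beta$ and to the parallelogram with sides $J$ and $J'$. The other two sides contribute nothing, so the integral has absolute value $8\delta r$. The perimeter is at most $6r$, a contradiction.

By Lemma~\ref{decay}, it follows that $|\beta(\tau(q')-\tau(q))|\le C\sqrt\delta\,D(p,r)$. As $\beta$ is arbitrary, Lemma~\ref{secants} applies and gives $\mu\in\R$ with
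\[
|\tau(q)-\tau(p)-\mu(q-p)|\le C\sqrt\delta\,D(p,r)\qquad(q\in\overline B(p,r)).
\]
In particular $D(p,r)\le2|\mu|r+2C\sqrt\delta\,D(p,r)$. For small $\delta_0$ this implies $0<D(p,r)\le4|\mu|r$. Taking $r=|q-p|$ gives the required inequality, with a sign that may depend on $(p,q)$.

Assume, as we may, that $C\sqrt{\delta_0}\le1/4$ in that inequality. In the space of pairs of distinct points of a small ball, the pairs that admit the sign $+$ and those that admit the sign $-$ then form two disjoint closed sets. This space is connected because $\dim V\ge2$, so the sign is constant.
\end{proof}

\subsection{Smoothing}
Call a homeomorphism $\tau:\X\to\Y$ \emph{locally monotone} if the following holds for every nonzero $v_0\in T_{x_0}\X$. There are charts at $x_0$ and $\tau(x_0)$, a linear functional $\beta$ and $c>0$ such that
\begin{equation}\label{mono}
\beta(\tau(q)-\tau(p))\ge c\,|\tau(q)-\tau(p)|
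\end{equation}
whenever $p\ne q$ are close to $x_0$ and the direction of $q-p$ is close to that of $v_0$.

The next proposition uses mollification, as in \cite{S,K}. It needs no Lipschitz bound.

\begin{proposition}[Smoothing of locally monotone maps]\label{smooth}
A locally monotone homeomorphism is a limit of $C^\infty$ diffeomorphisms in the fine $C^0$ topology.
\end{proposition}

\begin{proof}
Embed $\Y$ as a closed submanifold of some $\R^d$, and let $\Pi$ be the smooth retraction of a tubular neighbourhood onto $\Y$. Give $\X$ a complete Riemannian metric. Let $\rho$ be a smooth radial probability density with compact support in the open unit ball. For a sufficiently small smooth positive function $r$ on $\X$, put
\[
H(x)=\int_{T_x\X}\tau\big(\exp_x(r(x)z)\big)\rho(z)\,dz,\qquad h=\Pi\circ H.
\]
These maps are smooth, because $H$ is the integral of $\tau$ against a smooth kernel.

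Fix a unit vector $v_0$ at $x_0$. We claim that $dh(x)v\ne0$ if $(x,v)$ is close to $(x_0,v_0)$ and $r(x)+|dr(x)|$ is small. Take the charts and the functional in \eqref{mono}, and call $\psi$ the chart on $\Y$. Consider the linear functional $\Lambda=\beta\circ d(\psi\circ\Pi)(H(x))$ on $\R^d$. The derivative of $\Lambda\circ\psi^{-1}$ is within $c/2$ of $\beta$ on a fixed small ball around $\psi(\tau(x_0))$. So, by \eqref{mono}, the continuous function $w=\Lambda\circ\tau$ increases strictly along every $C^1$ curve near $x_0$ whose velocity is close to $v_0$.

Let $x(t)$ be the geodesic with initial velocity $v$, and let $z(t)$ be the parallel transport of $z$ along it. For $|z|<1$, the curve $c_z(t)=\exp_{x(t)}(r(x(t))z(t))$ has initial velocity close to $v_0$. Thus $J(c_z(0))=\dot c_z(0)$ defines a smooth vector field $J$ on the ball of radius $r(x)$ around $x$, and $w$ increases strictly along its flow lines. The distribution $Jw$ is therefore a positive measure that charges every nonempty open subset of the ball. Let $k$ be the density of the image of $\rho\,dz$ under $z\mapsto c_z(0)$. Then
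\[
\Lambda(dH(x)v)=\frac{d}{dt}\Big|_{t=0}\int w(c_z(t))\rho(z)\,dz=-\int w\operatorname{div}(kJ)=\int k\,d(Jw)>0.
\]
The middle equality is an integration by parts when $w$ is smooth, and it extends to continuous $w$ by uniform approximation. The left side equals $\beta(d(\psi\circ h)(x)v)$, so the claim is proved.

By compactness of the unit spheres and paracompactness of $\X$, there is a positive continuous function $a$ such that $h$ is a local diffeomorphism whenever $r+|dr|\le a$. Such functions $r$ exist: take $r=\sum c_j\chi_j$, with a locally finite partition of unity $(\chi_j)$ and small $c_j>0$. Decreasing $a$ makes $h$ as close to $\tau$ as we wish in the fine topology. Then $h$ is proper, and it is homotopic to $\tau$ through $\Pi((1-t)\tau+tH)$. So $h$ is a covering map that is onto on fundamental groups, that is, a diffeomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{teo}}\label{ss-proof}
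Part (i) is Proposition~\ref{prop-rep}. For (ii), fix $x_0$ and let $V=(T_{x_0}\X,|\cdot|)$. Choose $V$-valued charts centred at $x_0$ and $\tau(x_0)$, whose derivatives at these points are the identity and $A_{x_0}^{-1}$. Near the origins, the norms of both manifolds agree with the norm of $V$ up to a factor $1+C\e$. By \eqref{Acont}, also $\|A_x-\mathrm{id}\|\le C\e$ there.

Fix a small $R>0$ and a smooth cutoff $\eta$, equal to $1$ on $B(0,R)$ and supported in $B(0,2R)$, with $|d\eta|\le2/R$. Let $g\in C^1(V)$ satisfy $g(0)=0$ and $|dg|\le1$. Then $\eta g$ defines a function of norm at most $C$ on either manifold. Apply \eqref{rep} to $\eta g$ regarded on $\Y$, and to $U(\eta g)$ with $\eta g$ regarded on $\X$. On a neighbourhood $\Omega$ of $0$ that does not depend on $g$, we get
\[
|d(T(\eta g))(x)-dg(\tau(x))|\le C\e,\qquad|dg(x)-d(U(\eta g))(\tau(x))|\le C\e.
\]
Exact forms have zero integral over closed curves. So $\tau:\Omega\to\tau(\Omega)$ and its inverse satisfy the $C\e$-loop condition.

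For small enough $\e_0$, Theorem~\ref{thm-loop} applies, with error factor at most $1/4$. Given $v_0\ne0$, take a unit functional $\alpha$ with $\alpha(v_0)=|v_0|$. If the direction of $q-p$ is close to that of $v_0$, then
\[
\varsigma\alpha(\tau(q)-\tau(p))\ge\tfrac12\mu|q-p|\ge\tfrac25|\tau(q)-\tau(p)|.
\]
Thus $\tau$ is locally monotone, and Proposition~\ref{smooth} completes the proof.\qed

\medskip
The passage from $\tau$ to a nearby map cannot be avoided.

\begin{example}[The map $\tau$ need not be Lipschitz]\label{ex}
Let $\X=\Y=\R^n$ be Euclidean, let $-1/2<a<0$, and put $\tau(x)=|x|^ax$. For $g$ normalized by $g(0)=0$, define $Tg(x)=|x|^{-a}g(\tau(x))$. With $u=x/|x|$ we have
\[
d(Tg)(x)=dg(\tau(x))+a\Big(dg(\tau(x))u-\frac{g(\tau(x))}{|\tau(x)|}\Big)\langle u,\cdot\rangle.
\]
The term in brackets is bounded by $2\|g\|$ and tends to $0$ as $x\to0$. So $Tg\in E(\R^n)$ and $\|T\|\le1+2|a|$. The inverse of $T$ has the same form, with exponent $-a/(1+a)$. Hence $\|T\|\|T^{-1}\|\to1$ as $a\to0$. The homeomorphism associated with $T$ is $\tau$, which is not Lipschitz near $0$.
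\end{example}

\subsection{Isometries and convex sets of semi-Lipschitz functions}
The manifolds $(\X,F)$ and $(\Y,G)$ are still assumed to have dimension at least two.

\begin{corollary}[Linear isometries]\label{cor-iso}
Every surjective linear isometry $T:E(\Y)\to E(\X)$ has the form $Tg=c\,g\circ\tau$, where $c\ne0$ is a constant and $\tau:\X\to\Y$ is a $C^1$ diffeomorphism.
\end{corollary}

\begin{proof}
The maps $\tau$ and $A_x$ of Proposition~\ref{prop-rep} do not depend on $\e$. Letting $\e\to0$ gives $d(Tg)(x)=dg(\tau(x))\circ A_x$.

Choose $g^1,\dots,g^n\in E(\Y)$ forming a chart near $\tau(x_0)$. Then $Tg^1,\dots,Tg^n$ form a $C^1$ chart near $x_0$, and $A_x$ is the identity in these charts. For a linear functional $\beta$, let $g$ equal $\beta^2/2$ on a fixed neighbourhood of $\tau(x_0)$. Then $d(Tg)(x)=\beta(\tau(x))\beta$ on a fixed ball around $x_0$. On that ball $Tg$, and hence $\beta\circ\tau$, is a function of $\beta(x)$.

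It follows that $\tau(q)-\tau(p)\in\R(q-p)$. By Lemma~\ref{secants} with $e=0$, the map $\tau$ is a homothety in these charts. So $\tau$ is a $C^1$ diffeomorphism, and $A_x=c\,d\tau(x)$ with $c\ne0$ locally constant, hence constant.
\end{proof}

We turn to the convex sets of \cite{DJV}. A map between them is \emph{affine} if it preserves convex combinations. For $\phi\in\SC(\X)$, the function $F_\phi=F-d\phi$ is again a Finsler structure. Moreover,
\begin{equation}\label{gauge}
\text{the Minkowski functional of $\SC(\X)-\phi$ is the seminorm $\|\cdot|_S$ of $F_\phi$.}
\end{equation}
Indeed, if $\phi+f\in\SC(\X)$, then $df\le F_\phi$. Conversely, if $df\le sF_\phi$ with $0\le s<1$, then $d(\phi+f)\le\big(s+(1-s)\|\phi|_S\big)F$.

\begin{corollary}[Stability of the convex set]\label{cor-affine}
Let $T:\SC(\Y)\to\SC(\X)$ be an injective affine map. Suppose that its image contains $(1-t)\phi+t\,\SC(\X)$ for some $\phi\in\SC(\X)$ and some $t\in[(1+\e_0)^{-1},1]$. Then $\X$ and $\Y$ are diffeomorphic.
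\end{corollary}

\begin{proof}
The function $\phi$ lies in the image, say $\phi=Tg_0$. Write $T(g_0+g)=\phi+Lg$, where $L$ is linear and injective on the span of $\SC(\Y)-g_0$. Put
\[
S_\X=\{f:\phi\pm f\in\SC(\X)\},\qquad S_\Y=\{g:g_0\pm g\in\SC(\Y)\}.
\]
Clearly $L(S_\Y)\subset S_\X$. If $f\in S_\X$, then $\phi\pm tf$ lie in the image of $T$, and their preimages have midpoint $g_0$. Hence $tS_\X\subset L(S_\Y)$.

By \eqref{gauge}, the Minkowski functionals of $S_\X$ and $S_\Y$ are the seminorms that define $E(\X,F_\phi)$ and $E(\Y,G_{g_0})$. So $L$ induces an isomorphism between these spaces, of distortion at most $1/t$. Theorem~\ref{teo} applies.
\end{proof}

\begin{corollary}[The convex structure alone determines the manifold]\label{cor-exact}
Let $T:\SC(\Y)\to\SC(\X)$ be an affine bijection, and let $\phi=T0$. Then there are a constant $c\ne0$, a $C^1$ diffeomorphism $\tau:\X\to\Y$ and a real linear functional $\ell$ such that
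\[
Tg=c\,g\circ\tau+\phi+\ell(g),\qquad G\big(\tau(x),c\,d\tau(x)v\big)=F(x,v)-d\phi(x)v.
\]
The map $\tau$ is a strict almost isometry from $(\X,F)$ onto $(\Y,cG)$ if $c>0$, and onto the reverse of $(\Y,|c|G)$ if $c<0$.
\end{corollary}

\begin{proof}
Write $T=\phi+L$, and give $\X$ the structure $F_\phi$ when computing seminorms. By \eqref{gauge}, $L$ is a bijection between the cones $\{\|\cdot|_S<\infty\}$ that preserves $\|\cdot|_S$. It therefore induces an isometry $E(\Y,G)\to E(\X,F_\phi)$. Corollary~\ref{cor-iso} gives $c$ and $\tau$ with $d(Lb)=c\,d(b\circ\tau)$ for all $b\in E(\Y,G)$.

Fix $x$, and put $y=\tau(x)$ and $Q=c\,d\tau(x)$. Let $\|g|_S<\infty$, and write $d(Lg)(x)=(dg(y)+e)\circ Q$ with $e\in T_y^*\Y$. Change the derivative of $g$ at $y$ to $\beta$ by Lemma~\ref{surgery}, apply $L$, and take the derivative at $x$. This gives
\[
F_\phi^*\big((\beta+e)\circ Q\big)\le\max\{\|g|_S,G^*(\beta)\}\qquad(\beta\in T_y^*\Y).
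\]
For $g=0$ we get $F_\phi^*(\beta\circ Q)\le G^*(\beta)$, and the same argument for $L^{-1}$ gives equality. By duality, this is the asserted identity between $F$ and $G$. For general $g$, if $e\ne0$, then taking $\beta=se$ with $s$ large gives $(s+1)G^*(e)\le sG^*(e)$, which is absurd. So $e=0$. Thus $Lg-c\,g\circ\tau$ is a constant $\ell(g)$, which depends linearly on $g$.

Integrating the identity between $F$ and $G$ along paths shows that $\tau$ is an almost isometry. To see that it is strict, let $\psi=T^{-1}0$. Then $-d\phi=d\psi\circ Q\le\|\psi|_S\,F_\phi$. Hence
\[
(1-\|\phi|_S)\,F\le F_\phi\le(1-\|\psi|_S)^{-1}F,
\]
where $\|\phi|_S<1$ is computed with $F$, and $\|\psi|_S<1$ with $G$.
\end{proof}

\end{document}
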